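\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fct}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{On the Differential Transcendence of the Cusp Anomalous Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cusp anomalous dimension defined by the Beisert--Eden--Staudacher equation satisfies no algebraic differential equation in the coupling. More generally, the tilted cusp anomalous dimensions $\Gamma_\alpha$, $0<\alpha<\pi/2$, and all their derivatives are algebraically independent, even when gamma functions are allowed as coefficients. Hence none of them has a closed form in terms of gamma functions and solutions of algebraic differential equations.
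\end{abstract}

\section{Introduction}

The tilted cusp anomalous dimensions are the functions of $g>0$ given by
\begin{equation}\label{def}
\Gamma_\alpha(g)=4g^2\left[(1+K(\alpha))^{-1}\right]_{11},\qquad 0\le\alpha\le\pi/2,
\end{equation}
where $K(\alpha)$ is the matrix with entries $2m\,\epsilon_{jm}B_{jm}$ $(j,m\geq1)$ and
\[
B_{jm}=\int_0^\infty\frac{J_j(2gt)J_m(2gt)}{e^t-1}\,\frac{dt}{t},\qquad
\epsilon_{jm}=\begin{cases}2\cos^2\alpha& j\equiv m \pmod 2,\\ \sin2\alpha& j\text{ odd},\ m\text{ even},\\ -\sin2\alpha& j\text{ even},\ m\text{ odd}.\end{cases}
\]
Here $J_j$ is the Bessel function. For $\alpha=\pi/4$ this is the matrix form \cite{BBKS} of the equation of Beisert, Eden and Staudacher (BES) \cite{BES}, which predicts the cusp anomalous dimension $\Gamma_{\rm cusp}=\Gamma_{\pi/4}$ of planar $\mathcal N=4$ super-Yang--Mills theory at every coupling. The angle $\alpha$ was introduced by Basso, Dixon and Papathanasiou \cite{BDP}. Their formula for the six-gluon amplitude involves the angles $0,\pi/4,\pi/3$, and infinitely many other angles occur as the number of gluons grows \cite{BDLP}. We take (\ref{def}) as the definition and assume nothing from physics.

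Two members of the family are elementary. One has $\Gamma_{\pi/2}=4g^2$, and $\Gamma_0$ is the octagon anomalous dimension of Belitsky and Korchemsky (\cite{BelK}, see \cite{BDP}):
\[
\Gamma_0(g)=\frac{2}{\pi^2}\log\cosh(2\pi g).
\]
No such formula has been found for $\Gamma_{\rm cusp}$ in the twenty years since the BES equation appeared. The problem we consider is whether one exists or, failing that, whether $\Gamma_{\rm cusp}$ solves some nonlinear differential equation, as many quantities attached to Bessel kernels do. Its Taylor coefficients involve $\zeta(3),\zeta(5),\dots$, and the conjectured algebraic independence of these numbers suggests a negative answer. That conjecture, however, is not available.

Much is known about the behaviour for large $g$. The divergent expansion of $\Gamma_{\rm cusp}$ was found by Basso, Korchemsky and Kota\'nski \cite{BKK} (see also \cite{KSV}). Its first exponential corrections were computed in \cite{BK} and its resurgence was studied in \cite{An,DH}. More recently Bajnok, Boldis, Korchemsky and le Plat \cite{BBK,Bol,BBP,BP} derived integro-differential equations, full transseries and Stokes constants for the tilted kernel. As far as we know, it has not been proved for any $\alpha$ that $\Gamma_\alpha$ is differentially transcendental.

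We prove here, unconditionally, that {\em the functions $\Gamma_\alpha^{(n)}$, for $0<\alpha<\pi/2$ and $n\geq0$, are algebraically independent over the differential field generated by the germs meromorphic at $g=\infty$ and all the Euler gamma functions $\Gamma(cg+d)$.} Thus the two endpoints are the only angles at which $\Gamma_\alpha$ satisfies an algebraic differential equation. Moreover, no differential relation links $\Gamma_{\rm cusp}$ to the hexagon anomalous dimension $\Gamma_{\pi/3}$ or to any other members of the family.

The proof uses the Stokes phenomenon to produce infinitely many independent solutions of the linearization of any relation. The principle behind this is \'Ecalle's bridge equation \cite{Ec}, combined with Ramis's exponential torus \cite{MR}; see \cite{RSS} for another use of the Stokes phenomenon in transcendence. We need neither Borel summability nor the transseries cited above. In their place we prove an exact representation of $\Gamma_\alpha$ by bounded holomorphic functions on a half-plane.

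Section 2 collects notation and some classical facts. In Section 3 we express $\Gamma_\alpha$ through a reproducing kernel. The representation and its Stokes phenomenon are obtained in Section 4, and Section 5 contains the main results (Propositions \ref{main1} and \ref{main2}).

\section{Preliminaries}

We work in the differential field $\mathcal M$ of germs at $+\infty$ of functions meromorphic near a real half-line $(x,\infty)$. Its field of constants is $\C$. Let $\mathcal R\subset\mathcal M$ be the field of germs that are meromorphic at the point $\infty$ of the Riemann sphere; it contains the rational functions. Let $\mathcal G$ be the differential field generated over $\mathcal R$ by all $\Gamma(cg+d)$ with $c\in\C^*$, $d\in\C$. The letter $\Gamma$ without a subscript always means Euler's function, and $\psi=\Gamma'/\Gamma$. We write $\Wr(f,h)=fh'-f'h$.

\begin{defn}
Elements $f_1,\dots,f_q$ of $\mathcal M$ are {\em differentially independent} over a differential subfield $F$ if all the $f_j^{(n)}$ are algebraically independent over $F$. For $q=1$ we say that $f_1$ is {\em differentially transcendental} over $F$, and otherwise that it is {\em differentially algebraic}.
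\end{defn}

Differential independence is unchanged when $F$ is replaced by a differentially algebraic extension, and a tower of such extensions is differentially algebraic \cite[Ch.~II]{Kol}. The next fact follows from the convergence of the logarithmic integral and from the Blaschke condition for bounded functions.

\begin{fct}[\cite{Gar}, Ch.~II]\label{unique}
Let $f$ be holomorphic and polynomially bounded on an open half-plane $H$. Then $f=0$ in each of the following cases:
\begin{enumerate}
\item $f$ decays exponentially along a half-line in $H$ parallel to $\partial H$;
\item $f$ vanishes on an infinite arithmetic progression in $H$ perpendicular to $\partial H$.
\end{enumerate}
\end{fct}

\begin{fct}[\cite{HLP}, Theorem 319]\label{hilbert}
For $|b|<1/2$, the kernel $(r'/r)^b/(r+r')$ defines a bounded operator on $L^2(0,\infty)$.
\end{fct}

We also need a pointwise bound. If $\Lambda$ is a ray from $0$, $|b|<1/2$ and $|u|^{-b}f\in L^2(\Lambda)$, then
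\begin{equation}\label{cauchy}
\left|\int_\Lambda\frac{f(u)\,du}{u+w}\right|\le C\,\big\||u|^{-b}f\big\|_2\,\frac{|w|^b}{\dist(w,-\Lambda)^{1/2}}.
\end{equation}
This is the Cauchy--Schwarz inequality together with $\int_\Lambda|u|^{2b}|u+w|^{-2}|du|\le C|w|^{2b}/\dist(w,-\Lambda)$, which by scaling need only be checked for $|w|=1$.

For real $b$ with $|b|<1/2$, put $\lambda_{b,n}=n+\frac12-b$ $(n\ge0)$ and
\[
G_b(s)=\frac{\Gamma(\frac12+b+s)}{\Gamma(1+s)},\qquad M_b(s)=\frac{G_{-b}(-s)}{G_b(s)},\qquad S_b(s)=s^{2b}\,\frac{\Gamma(s)\Gamma(1+s)}{\Gamma(\frac12+b+s)^2}.
\]
The reflection formula gives
\begin{equation}\label{refl}
\frac1{G_b(s)G_{-b}(-s)}=\frac{s\cos\pi(s+b)}{\sin\pi s},\qquad s^{2b}M_b(s)=\frac{\sin\pi s}{\cos\pi(s+b)}\,S_b(s).
\end{equation}
From these identities, $M_b(s)M_{-b}(-s)=1$ and Stirling's formula one reads off the following.

\begin{fct}\label{gamma}\leavevmode
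\begin{enumerate}
\item The poles of $G_b$ are the $-\lambda_{-b,n}$ and its zeros are the negative integers. On $\re s\geq0$ we have $|G_b(s)|\asymp(1+|s|)^{b-1/2}$. The upper bound holds on any set at positive distance from the poles.
\item $M_b(0)>0$. The poles of $M_b$ are simple, and form the set $\Pi$ consisting of the $\lambda_{b,n}$ and the negative integers. We have $|M_b(s)|\le C(1+|s|)(1+\dist(s,\Pi)^{-1})$. The residue of $s^{2b}M_b(s)$ at $\lambda_{b,n}$ is $-\pi^{-1}\cos(\pi b)S_b(\lambda_{b,n})$.
\item $S_b$ is bounded on $\re s\ge1$ and positive at every $\lambda_{b,n}$. Each of its branches vanishes at $\lambda_{b,0}-1,\lambda_{b,0}-2,\dots$.
\end{enumerate}
\end{fct}

\section{The BES equation and reproducing kernels}

From now on $0<\alpha<\pi/2$, and we set
\[
a=\alpha/\pi\in(0,\tfrac12),\qquad \tau=4\pi g,\qquad \lambda_*=\tfrac12-a.
\]
The Wiener--Hopf form of the BES equation goes back to \cite{BKK,KSV,BK}, and is given for general $\alpha$ in \cite[Appendix B]{BDP}. We derive the version we need, with the function spaces specified.

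\subsection{The matrix equation}

Let $\mathfrak h$ be the Hilbert space of sequences with $\|v\|^2=\sum_{j\geq1}j|v_j|^2<\infty$. The inverse in (\ref{def}) is taken on $\mathfrak h$.

\begin{lem}\label{lower}
The operator $1+K(\alpha)$ is bounded and invertible on $\mathfrak h$, and $\Gamma_\alpha(g)\ge4g^2/(1+7g^2)^2$.
\end{lem}

\begin{proof}
In the standard orthonormal basis, $K=K(\alpha)$ has entries $2\sqrt{jm}\,\epsilon_{jm}B_{jm}$. As $B$ is a Gram matrix and $\sum_{j\ge1} j^2J_j(x)^2=x^2/4$, the Hilbert--Schmidt norm of $K$ is at most $4\sum jB_{jj}\le4\zeta(2)g^2\le7g^2$. The entries with $j\equiv m \pmod 2$ form a positive semidefinite matrix, and the others a real antisymmetric one. So $\re\gen{(1+K)v,v}\ge\|v\|^2$ and $1+K$ is invertible. The vector $v=(1+K)^{-1}e_1$ is real, and $v_1=\gen{(1+K)v,v}\ge\|v\|^2\ge\|1+K\|^{-2}$.
\end{proof}

\subsection{The weight}

Let $\mathcal E$ be the Hilbert space of entire functions of exponential type at most $1$ with $\int_\R(1+|x|)|\varphi(x)|^2dx<\infty$. Point evaluations are continuous on $\mathcal E$. By the Paley--Wiener theorem, $\mathcal E$ consists of the Fourier transforms of the elements of $H^{1/2}(\R)$ supported in $[-1,1]$. Dilating and mollifying, we see that the space $\mathcal E_0$ of Fourier transforms of $C_c^\infty(-1,1)$ is dense in $\mathcal E$. Define
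\[
\sigma(x)=|x|\left(1+\frac{2\cos\alpha\;e^{-i\alpha\sgn x}}{e^{|x|/2g}-1}\right)=x\,e^{-i\alpha\sgn x}\,\frac{\cosh(x/4g+i\alpha)}{\sinh(x/4g)}.
\]
Then $[\varphi,\tilde\varphi]=\int_\R\sigma\varphi\tilde\varphi\,dx$ is a continuous symmetric bilinear form on $\mathcal E$. By (\ref{refl}), with principal powers,
\begin{equation}\label{factor}
\sigma(x)=\frac{\tau\,z^a(-z)^{-a}}{G_a(z/\tau)\,G_{-a}(-z/\tau)},\qquad z=-ix.
\end{equation}

\begin{lem}\label{rk}
There is $p\in\mathcal E$ such that $[p,\varphi]=4\varphi(0)$ for all $\varphi\in\mathcal E$ and $\Gamma_\alpha(g)=4g^2p(0)$.
\end{lem}

\begin{proof}
Let $\varphi_j(x)=J_j(x)/x$. We use the classical formulas \cite{Wat}
\[
\int_\R|x|\varphi_j\varphi_m\,dx=\frac{\delta_{jm}}j,\qquad \int_{-1}^1e^{ixu}\sin(j\arccos u)\,du=\pi i^{j-1}j\,\varphi_j(x).
\]
Put $\eta_j=1$ for odd $j$ and $\eta_j=i$ for even $j$. The two formulas and Plancherel's theorem show that $Uv=\sum2j\eta_jv_j\varphi_j$ is a bounded map $\mathfrak h\to\mathcal E$. Its range contains $\mathcal E_0$, because $f(\cos\theta)$ has a rapidly convergent sine series on $[0,\pi]$ when $f\in C_c^\infty(-1,1)$. So the $\varphi_j$ span a dense subspace of $\mathcal E$.

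The function $\varphi_j$ has parity $(-1)^{j-1}$. Hence $[\varphi_j,\varphi_m]$ equals $\delta_{jm}/j+4\cos^2\alpha\,B_{jm}$ if $j\equiv m\pmod 2$, and $-2i\sin(2\alpha)B_{jm}$ otherwise. This gives
\begin{equation}\label{form}
[Uv,\varphi_j]=2\eta_j\big((1+K)v\big)_j .
\end{equation}
Take $v=(1+K)^{-1}e_1$ and $p=Uv$. Since $\varphi_j(0)=\delta_{j1}/2$, we get $[p,\varphi_j]=4\varphi_j(0)$ and $p(0)=v_1$.
\end{proof}

\begin{rmk}\label{analytic}
The map $g\mapsto\sigma/(1+|x|)\in L^\infty(\R)$ is holomorphic on $\re g>0$. By (\ref{form}) and Lemma \ref{lower}, $\Gamma_\alpha$ is therefore real analytic on $(0,\infty)$. So a differential relation with polynomial coefficients that holds on some interval also holds near $+\infty$.
\end{rmk}

\section{The Stokes phenomenon}

We now compute $p(0)$ from a pair of integral equations with Cauchy kernel, as in the classical treatment of Wiener--Hopf problems on an interval \cite{Nob}. The poles of $M_b$ contribute point masses to these equations, and we treat the masses as free variables. Throughout, $b$ ranges over $\{a,-a\}$.

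\subsection{Two integral equations}

For small $\delta>0$ and large $R$, consider the rays and half-planes
\[
\Lambda_\pm=e^{\mp i\delta}[0,\infty),\qquad H_\pm=H_\pm(R)=\{\tau:\ \pm\im(e^{\pm i\delta}\tau)>R\}.
\]
Both half-planes contain all large real $\tau$. Fix a sign and write $\Lambda$, $H$. Each point of $H$ is at distance more than $R$ from the line $\Lambda\cup-\Lambda$. Powers are taken on $\C\setminus(-\Lambda)$ and are positive on the positive axis.

Let $\tau\in H$, $\mu=(\mu_{b,n})\in\ell^1$ and $(\kappa_a,\kappa_{-a})\in\C^2$. The equations are, for $b=\pm a$,
\begin{equation}\label{system}
X_{-b}(w)=\kappa_{-b}+\frac{\sin\pi b}{\pi}\int_\Lambda\frac{e^{-2u}u^{2b}M_b(u/\tau)X_b(u)}{u+w}\,du+\sum_{n\ge0}\frac{\tau\mu_{b,n}X_b(\tau\lambda_{b,n})}{\tau\lambda_{b,n}+w}.
\end{equation}
A solution is a pair of meromorphic functions on $\C\setminus(-\Lambda)$ satisfying (\ref{system}), for which $|u|^be^{-|u|/2}X_b\in L^2(\Lambda)$ and the values $X_b(\tau\lambda_{b,n})$ are bounded. These restrictions form a vector in $\mathfrak B=L^2(0,\infty)^2\oplus(\ell^\infty)^2$. They determine $X$ through (\ref{system}), which is thus a linear equation $(1-A(\tau,\mu))X=\kappa$ in $\mathfrak B$.

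\begin{lem}\label{solve}
If $\delta$, $1/R$ and $\eta>0$ are small enough, then $(1-A(\tau,\mu))^{-1}$ exists and is bounded and holomorphic on $H\times\{\|\mu\|_1<\eta\}$.
\end{lem}

\begin{proof}
Write $\Lambda=e^{i\theta}[0,\infty)$ and $h_b(r)=r^be^{-r/2}X_b(re^{i\theta})$. The block of $A$ from $L^2$ to $L^2$ is $E\,\mathcal C\,m$. Here $E$ is multiplication by $e^{-r/2}$, $m$ is multiplication by
\[
m_b(r)=e^{2ib\theta}\exp\left(r/2-2re^{i\theta}\right)M_b(re^{i\theta}/\tau),
\]
and
\[
(\mathcal Ch)_{-b}(r)=\frac{\sin\pi b}\pi\int_0^\infty\left(\frac{r'}r\right)^b\frac{h_b(r')}{r+r'}\,dr'.
\]
The operator $\mathcal C$ is bounded by Fact \ref{hilbert}. It is skew-adjoint because $\sin\pi b$ is odd in $b$.

We claim that $m_b$ tends uniformly to $m_b^0(r)=M_b(0)e^{-3r/2}$ as $\delta\to0$ and $R\to\infty$. For small $\delta$ the exponential factor has modulus at most $e^{-r}$, so the claim is clear on $r\le|\tau|^{1/2}$. For $\lambda\in\Pi$ we have $|re^{i\theta}/\tau-\lambda|\ge\lambda_*R/|\tau|$. On $r\ge|\tau|^{1/2}$, Fact \ref{gamma}(2) therefore gives $|m_b(r)|\le C(1+r)^3e^{-r}$, and the claim follows.

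Put $E'=(Em^0)^{1/2}$, a positive multiplication operator. Then $E'\mathcal CE'$ is skew-adjoint, so $1-E'\mathcal CE'$ is invertible. Since $1-YZ$ is invertible exactly when $1-ZY$ is, $1-E\,\mathcal Cm^0$ is invertible too.

The other three blocks of $A$ are small. At $w=\tau\lambda_{-b,k}$, the denominator of the integral in (\ref{system}) has modulus at least $\lambda_*R$, while the numerator has $L^1$ norm at most $C\|h_b\|_2$. So this block is $O(1/R)$. At the same points $|\tau/(\tau\lambda_{b,n}+w)|\le1$, and for $w\in\Lambda$ we have
\[
\left|\frac{\tau}{\tau\lambda_{b,n}+w}\right|\le\frac1{\lambda_*}\left(1+\frac{|w|}{\lambda_*R}\right).
\]
So the two blocks coming from the sum are $O(\eta)$. Finally $A$ is holomorphic in $(\tau,\mu)$, and a Neumann series completes the proof.
\end{proof}

We fix such $\delta,R,\eta$, with $\lambda_*R\geq4$. To a solution $X$ we attach the function
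\begin{equation}\label{P}
P(z)=e^{-z}(-z)^aG_{-a}(-z/\tau)X_a(z)+e^zz^{-a}G_a(z/\tau)X_{-a}(-z).
\end{equation}
Let $X^1$ and $X^2$ be the solutions with $(\kappa_a,\kappa_{-a})=(1,0)$ and $(0,1)$, and let $P_1$ and $P_2$ be the attached functions.

\begin{lem}\label{local}\leavevmode
\begin{enumerate}
\item $P$ extends holomorphically across the line $\Lambda\cup-\Lambda$, including the origin.
\item The function $\Phi^\pm(\tau,\mu)=\Wr(P_1,P_2)(0)$ is bounded and holomorphic on $H_\pm\times\{\|\mu\|_1<\eta\}$.
\item $\Delta(z)=X^1_a(z)X^2_{-a}(-z)-X^2_a(z)X^1_{-a}(-z)$ is identically $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) With $\varepsilon=\sgn b$, we can rewrite (\ref{P}) as
\begin{equation}\label{bracket}
P(\varepsilon z)=e^zz^{-b}G_b(z/\tau)\Big\{X_{-b}(-z)+e^{-2z}z^b(-z)^bM_b(z/\tau)X_b(z)\Big\}.
\end{equation}
By the Plemelj formula, the jump of $X_{-b}(-z)$ across $\Lambda$, upper side minus lower side, is $2i\sin(\pi b)e^{-2z}z^{2b}M_b(z/\tau)X_b(z)$. The jump of $(-z)^b$ is $(e^{-i\pi b}-e^{i\pi b})z^b$. The two contributions cancel, so $P$ is holomorphic across the line away from $0$.

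Let $d(z)$ be the distance from $z$ to the line. By (\ref{cauchy}),
\begin{equation}\label{near0}
|w^bX_b(w)|\le C\dist(w,-\Lambda)^{-1/2}\qquad(|w|\le1),
\end{equation}
uniformly in $(\tau,\mu)$. Thus $|P(z)|\le Cd(z)^{-1/2}$ for $|z|\le1$, and $\int_{|z|=r}|P|\,|dz|=O(r^{1/2})$. So the Laurent coefficients of negative index vanish.

(2) Compute $P_j(0)$ and $P_j'(0)$ by Cauchy's formula on $|z|=1$. The integrands are holomorphic in $(\tau,\mu)$ and are dominated by $Cd(z)^{-1/2}$.

(3) Across $\Lambda$, the jump of the vector $(X^1_{-b},X^2_{-b})(-z)$ is proportional to $(X^1_b,X^2_b)(z)$. So is its residue at $\tau\lambda_{b,n}$. Hence $\Delta$ is holomorphic on $\C^*$. From (\ref{P}),
\begin{align}
X^1_a(z)P_2(z)-X_a^2(z)P_1(z)&=e^zz^{-a}G_a(z/\tau)\Delta(z),\label{cross}\\
P_1(z)X^2_{-a}(-z)-P_2(z)X^1_{-a}(-z)&=e^{-z}(-z)^aG_{-a}(-z/\tau)\Delta(z).\notag
\end{align}
For each $z$, one of the numbers $\dist(\pm z,-\Lambda)$ equals $|z|$. So (\ref{near0}) gives $\Delta=O(|z|^{-1/2})$ near $0$, and $\Delta$ is entire.

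The circles $|w|=|\tau|(k+\frac12)$ stay at distance at least $a|\tau|$ from all the points $\pm\tau\lambda_{b,n}$. On them, (\ref{cauchy}) and dominated convergence give
\begin{equation}\label{circles}
|X_b(w)-\kappa_b|\le o(1)\,\big(|w|/\dist(w,-\Lambda)\big)^{1/2}\qquad(k\to\infty).
\end{equation}
The mean of $|\Delta-1|$ over these circles thus tends to $0$, and $\Delta=1$ by Cauchy's formula.
\end{proof}

\subsection{The representation of $\Gamma_\alpha$}

Define a sequence $\nu(\tau,T)$ and two pairs of constants by
\[
\nu_{b,n}(\tau,T)=\tau^{2b}S_b(\lambda_{b,n})e^{-2\lambda_{b,n}T},\qquad \beta_b=-\frac{e^{-i\pi b}\cos\pi b}{\pi},\qquad\gamma_b=-\frac{i\sin2\pi b}{\pi}.
\]
We write $\beta\nu$ for $(\beta_b\nu_{b,n})$, and likewise $\gamma\nu$. The norm $\|\nu(\tau,\tau)\|_1$ is exponentially small as $\tau\to+\infty$.

\begin{prop}\label{rep}
For large real $\tau=4\pi g$,
\[
\Gamma_\alpha(g)=\frac{\tau}{2\pi^3}\,\Phi^+\big(\tau,\beta\nu(\tau,\tau)\big).
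\]
\end{prop}

\begin{proof}
Take $\Lambda=\Lambda_+$ and $\mu=\beta\nu(\tau,\tau)$. The only possible poles of $P$ are the points $\varepsilon\tau\lambda_{b,n}$. For $z>0$ our branch has $(-z)^b=e^{-i\pi b}z^b$. By Fact \ref{gamma}(2), the residue at $\tau\lambda_{b,n}$ of the braces in (\ref{bracket}) is
\[
\tau\big(-\mu_{b,n}+\beta_b\nu_{b,n}(\tau,\tau)\big)X_b(\tau\lambda_{b,n})=0 .
\]
So $P_1$ and $P_2$ are entire. By (\ref{circles}) and Fact \ref{gamma}(1), the means of $|P_j|$ over the circles $|z|=\tau(k+\frac12)$ are $O(e^{|z|})$. Hence $P_j$ has exponential type at most $1$. The $X_b$ are holomorphic on $\{\re w\ge0\}\setminus\{0\}$ and bounded there for $|w|\ge1$, so $P_j=O(|z|^{-1/2})$ on the imaginary axis. It follows that
\[
N_t(z)=\frac{P_1(z)P_2(t)-P_2(z)P_1(t)}{z-t}
\]
belongs to $\mathcal E$ and depends continuously on $t$. Here and below, elements of $\mathcal E$ are written as functions of $z=-ix$.

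Let $\varphi\in\mathcal E_0$ and $\re t>0$. By (\ref{factor}) and (\ref{P}),
\[
\sigma P_j=\tau\,\frac{e^{-z}z^aX^j_a(z)}{G_a(z/\tau)}+\tau\,\frac{e^z(-z)^{-a}X^j_{-a}(-z)}{G_{-a}(-z/\tau)}.
\]
Multiply by $\varphi(z)/(z-t)$ and integrate over $x\in\R$, so that $dx=i\,dz$ and $z$ runs down the imaginary axis. Close the contour to the right for the first term and to the left for the second. This is allowed because $e^{-|\re z|}\varphi$ decays rapidly, and because by (\ref{near0}) each term is $O(|z|^{-1/2})$ near $0$ in its half-plane. Only $z=t$ contributes:
\[
\int_\R\frac{\sigma P_j\varphi}{z-t}\,dx=-2\pi\tau\,\frac{e^{-t}t^aX_a^j(t)}{G_a(t/\tau)}\,\varphi(t).
\]
By (\ref{cross}) and $\Delta=1$, we obtain $[N_t,\varphi]=-2\pi\tau\varphi(t)$. By continuity this holds for $t=0$ and all $\varphi\in\mathcal E$. Taking for $\varphi$ the function $p$ of Lemma \ref{rk}, we find
\[
-2\pi\tau\,p(0)=[N_0,p]=4N_0(0)=-4\Phi^+(\tau,\mu).
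\]
As $\Gamma_\alpha=\tau^2p(0)/4\pi^2$, the formula follows.
\end{proof}

\subsection{Varying the ray and the masses}

\begin{lem}\label{stokes}
For large real $\tau$ and $\|\mu\|_1<\eta/2$, we have $\Phi^+(\tau,\mu)=\Phi^-\big(\tau,\mu+\gamma\nu(\tau,\tau)\big)$.
\end{lem}

\begin{proof}
Let $X$ solve (\ref{system}) for $(\Lambda_+,\mu)$. On $\re w>0$ it is holomorphic, with $|X_b(w)|\le C(1+|w|^{-b-1/2})$. By Fact \ref{hilbert}, $|w|^be^{-|w|/2}X_b$ is also in $L^2(\Lambda_-)$.

For $\re w>0$, rotate the contour in (\ref{system}) counterclockwise from $\Lambda_+$ to $\Lambda_-$. Small arcs contribute nothing in the limit, because $u^{2b}X_b(u)=O(|u|^{b-1/2})$. Nor do the arcs $|u|=\tau(k+\frac12)$, because of the factor $e^{-2u}$. The contour crosses the poles $\tau\lambda_{b,n}$, and by Fact \ref{gamma}(2) their residues add
\[
2\pi i\cdot\frac{\sin\pi b}\pi\cdot\frac{-\cos\pi b}{\pi}\,\nu_{b,n}(\tau,\tau)=\gamma_b\nu_{b,n}(\tau,\tau)
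\]
to $\mu_{b,n}$. By uniqueness, $X$ agrees on $\re w>0$ with the solution for $(\Lambda_-,\mu+\gamma\nu(\tau,\tau))$ having the same $\kappa$. The two conventions for powers agree on the imaginary axis. So the attached functions $P$ agree there, and hence near $0$.
\end{proof}

For $\Lambda=\Lambda_+$ and $\mu=0$, put
\[
Q_b(\tau,\lambda)=P_1(0)X_b^2(\tau\lambda)-P_2(0)X^1_b(\tau\lambda).
\]
This function is holomorphic in $(\tau,\lambda)$ for $\tau\in H_+$ and $\tau\lambda\notin-\Lambda_+$. By (\ref{cauchy}) it is bounded where $|\tau\lambda|\ge1$ and $|\arg\tau\lambda|\le3\pi/4$, and
\begin{equation}\label{limits}
Q_a(\tau,\lambda)\to-P_2(0),\qquad Q_{-a}(\tau,\lambda)\to P_1(0)\qquad(\lambda\to+\infty).
\end{equation}

\begin{lem}\label{variation}
For $\tau\in H_+$ and $\lambda=\lambda_{b,n}$,
\[
\frac{\partial\Phi^+}{\partial\mu_{b,n}}(\tau,0)=-\frac{Q_b(\tau,\lambda)^2}{\tau\lambda^2}.
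\]
\end{lem}

\begin{proof}
Let $\zeta=\tau\lambda$ and $\varepsilon=\sgn b$, and denote the integral term of (\ref{system}) by $I_bX_b$. The pair $W=X_b^2(\zeta)X^1-X^1_b(\zeta)X^2$ is a solution of (\ref{system}) with $\mu=0$. Its attached function $P_W$ has $P_W(0)=Q_b(\tau,\lambda)$. Also $W_b(\zeta)=0$, and $W_{-b}(-\zeta)=-\varepsilon$ because $\Delta=1$. Set
\[
V_b(w)=\frac{\varepsilon W_b(w)}{w-\zeta},\qquad V_{-b}(w)=-\frac{\varepsilon W_{-b}(w)}{w+\zeta}.
\]
As $\pm\zeta\notin\Lambda$, this defines an element of $\mathfrak B$. Subtract from the equation for $W_b(w)$ its value at $\zeta$, and from the equation for $W_{-b}(w)$ its value at $-\zeta$. The result is
\[
V_b=I_{-b}V_{-b},\qquad V_{-b}=I_bV_b+\frac1{\zeta+w}.
\]
On the other hand, $\partial X^j/\partial\mu_{b,n}$ at $\mu=0$ satisfies these equations with the last term multiplied by $\tau X^j_b(\zeta)$. By Lemma \ref{solve} it equals $\tau X_b^j(\zeta)V$. Formula (\ref{P}) applied to $V$ gives $P_W(z)/(z-\varepsilon\zeta)$. Hence the derivative of $\Wr(P_1,P_2)$ is
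\[
\tau\Wr\left(P_W,\frac{P_W}{z-\varepsilon\zeta}\right)=-\frac{\tau P_W(z)^2}{(z-\varepsilon\zeta)^2},
\]
and it remains to put $z=0$.
\end{proof}

\subsection{Summary}

Three things from this section drive the proofs below.
\begin{enumerate}
\item $\Gamma_\alpha$ is obtained from $\Phi^+$ by inserting exponentially small masses.
\item Setting all the masses to zero in $\Phi^+$ amounts to inserting infinitely many nonzero masses in $\Phi^-$. Here we use $\sin2\alpha\ne0$, which fails exactly at the two elementary angles.
\item The effect of each mass is, to first order, an explicit square.
\end{enumerate}

\section{On the Differential Transcendence of the Cusp Anomalous Dimension}

We fix distinct angles $\alpha_1,\dots,\alpha_q$ in $(0,\pi/2)$, put $a_j=\alpha_j/\pi$, and write $\Phi_j^\pm$ for the corresponding functions. We use $\tau$ as the independent variable, which does not change the fields $\mathcal R$ and $\mathcal G$.

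\subsection{Separating the exponentials}

Let $\omega_1,\dots,\omega_N$ be complex numbers with positive real part, among which are all the $1\pm2a_j$. Let $\Omega$ be the additive monoid they generate. Choose $\delta$ small enough for Lemma \ref{solve} to apply to every $\alpha_j$, and such that $|\arg\omega_k|<\pi/2-\delta$ for all $k$. By avoiding countably many values of $\delta$, we may also assume that both maps $\omega\mapsto\re(\omega e^{\pm i\delta})$ are injective on $\Omega$.

\begin{defn}
$\mathcal A^\pm$ is the ring of functions
\[
F(\tau,T)=\Psi(\tau,\tau e^{-\omega_1T},\dots,\tau e^{-\omega_NT}),
\]
where $\Psi$ is holomorphic and bounded by a power of $|\tau|$ on the product of some $H_\pm(R)$ with some polydisc about $0\in\C^N$. The {\em diagonal} of $F$ is the germ $F(\tau,\tau)\in\mathcal M$.
\end{defn}

The ring $\mathcal A^\pm$ contains $\mathcal R$. By Cauchy's estimates it is stable under $\partial_\tau$ and $\partial_T$. We give it the derivation $D=\partial_\tau+\partial_T$, which induces $d/d\tau$ on diagonals. Grouping the terms of the Taylor series of $\Psi$, we write
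\[
F=\sum_{\omega\in\Omega}F_\omega(\tau)e^{-\omega T}.
\]
Each $F_\omega$ collects finitely many terms, so it is holomorphic and polynomially bounded on $H_\pm(R)$.

For example, with $y_b=\tau e^{-(1-2b)T}$ we have
\[
\nu_{b,n}(\tau,T)=\tau^{2b-1}S_b(\lambda_{b,n})\,y_b\,(y_by_{-b}/\tau^2)^n.
\]
This is a holomorphic $\ell^1$-valued function of $(\tau,y)$, uniformly small when $y$ is small. So $\Phi_j^+(\tau,\beta\nu(\tau,T))\in\mathcal A^+$ and $\Phi_j^-(\tau,\gamma\nu(\tau,T))\in\mathcal A^-$.

\begin{lem}\label{sep}\leavevmode
\begin{enumerate}
\item If the diagonal of $F\in\mathcal A^\pm$ is zero, then $F_\omega=0$ for every $\omega$.
\item Suppose that a differential polynomial $\mathcal P$ over $\mathcal R$ vanishes at the diagonal $f$ of a tuple $F$ from $\mathcal A^\pm$. Then $\mathcal P(F_0)=0$, and the diagonal of $\partial_TF$ solves the linearization of $\mathcal P$ at $f$.
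\end{enumerate}
\end{lem}

\begin{proof}
(1) We treat $\mathcal A^+$, the other case being symmetric. Write $\tau=e^{-i\delta}(x+iy)$. For large $x_0$, the function $F(\tau,\tau)$ is holomorphic on the connected region $x>x_0$, $R<y<x\tan2\delta$, where $|\arg\tau|<\delta$. The region contains all large real $\tau$, so $F(\tau,\tau)$ vanishes on it.

Suppose some $F_\omega$ is nonzero, and take the unique such $\omega$ with $\re(\omega e^{-i\delta})$ least. Apply Taylor's formula to $\Psi$, to a sufficiently high order, along the half-line $y=R+1$, $x\to+\infty$. The remainder, and each of the finitely many other terms, is exponentially smaller than $e^{-\omega\tau}$. So $F_\omega$ decays exponentially along this half-line. By Fact \ref{unique}(1), $F_\omega=0$, a contradiction.

(2) By (1), $\mathcal P(F)=0$ in $(\mathcal A^\pm,D)$. The map $F\mapsto F_0$ is a homomorphism of differential rings over $\mathcal R$, which gives the first claim. For the second, apply $\partial_T$, which commutes with $D$ and kills $\mathcal R$.
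\end{proof}

\subsection{The case of coefficients meromorphic at infinity}

We begin with the field $\mathcal R$. The proof is divided into steps so that it can be reused for $\mathcal G$.

\begin{prop}\label{main1}
$\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_q}$ are differentially independent over $\mathcal R$. In particular $\Gamma_{\rm cusp}$ satisfies no nontrivial algebraic differential equation over $\C(g)$.
\end{prop}

\begin{proof}
Suppose they are dependent. Then so are the functions $f_j=2\pi^3\Gamma_{\alpha_j}/\tau$. Put $f_j^0(\tau)=\Phi_j^+(\tau,0)$.\medskip

\noindent{\em Step 1: the $f_j^0$ are nonzero and differentially dependent.} By Proposition \ref{rep}, $f_j$ is the diagonal of $\Phi_j^+(\tau,\beta\nu(\tau,T))$, whose coefficient at $\omega=0$ is $f_j^0$. By Lemma \ref{sep}(2), every relation among the $f_j$ holds among the $f_j^0$. Moreover $f_j-f_j^0$ is exponentially small, while $f_j\ge c\tau^{-3}$ for some $c>0$ by Lemma \ref{lower}. So $f_j^0\ne0$.\medskip

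\noindent{\em Step 2: linearization.} Let $\mathcal P(Y_1,\dots,Y_q)$ be a nonzero differential polynomial of least total degree vanishing at $f^0$, and put
\[
\mathcal L_j=\sum_{m}\frac{\partial\mathcal P}{\partial Y_j^{(m)}}(f^0)\,\frac{d^m}{d\tau^m}.
\]
By minimality, some $\mathcal L_j$ is nonzero. The coefficients of these operators lie in $\mathcal A^+$ and do not depend on $T$.

By Lemma \ref{stokes}, for large real $\tau$ and $T$ near $\tau$,
\[
\Phi_j^-\big(\tau,\gamma\nu(\tau,T)\big)=\Phi_j^+\big(\tau,\gamma\nu(\tau,T)-\gamma\nu(\tau,\tau)\big).
\]
The left side belongs to $\mathcal A^-$, and the right side shows that its diagonal is $f_j^0$. Let $\xi_j$ be the diagonal of its $T$-derivative. Lemma \ref{sep}(2), now applied in $\mathcal A^-$, gives
\begin{equation}\label{lin}
\sum_j\mathcal L_j\xi_j=0.
\end{equation}
We compute $\xi_j$ from the right side, using Lemma \ref{variation}:
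\begin{equation}\label{xi}
\xi_j=\sum_{b=\pm a_j}\ \sum_{n\ge0}2\gamma_b\,\frac{S_b(\lambda_{b,n})}{\lambda_{b,n}}\,Z_b(\tau,\lambda_{b,n}),\qquad Z_b(\tau,\lambda)=\tau^{2b-1}Q_b(\tau,\lambda)^2e^{-2\lambda\tau}.
\end{equation}

\noindent{\em Step 3: each term is a solution.} The differential $d_\mu\Phi_j^+(\tau,0)$ is a functional on $\ell^1$, bounded uniformly on $H_+$. Applying it to $\gamma\,\partial_T\nu(\tau,T)$ gives an element of $\mathcal A^+$ with diagonal $\xi_j$. This element is the series (\ref{xi}) with $e^{-2\lambda T}$ in place of $e^{-2\lambda\tau}$. Thus (\ref{lin}) says that an element of $\mathcal A^+$ has zero diagonal, and by Lemma \ref{sep}(1) all its coefficients vanish.

The numbers $\lambda_{b,n}$, for $b\in\{\pm a_1,\dots,\pm a_q\}$ and $n\geq0$, are pairwise distinct. Also $\gamma_bS_b(\lambda_{b,n})\ne0$. Therefore
\begin{equation}\label{each}
\mathcal L_jZ_b(\cdot,\lambda_{b,n})=0\qquad(b=\pm a_j,\ n\ge0).
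\end{equation}

\noindent{\em Step 4: there are too many solutions.} Take $j$ with $\mathcal L_j\ne0$. The kernel of $\mathcal L_j$ in $\mathcal M$ is finite dimensional over $\C$. By Lemma \ref{sep}(1), those $Z_b(\cdot,\lambda_{b,n})$ that are nonzero are linearly independent. So for $b=\pm a_j$ and all large $n$, the function $Q_b(\cdot,\lambda_{b,n})$ vanishes on $H_+$. Letting $n\to\infty$ in (\ref{limits}) gives $P_1(0)=P_2(0)=0$ for every $\tau$. Then $f_j^0=\Wr(P_1,P_2)(0)=0$, which contradicts Step 1.
\end{proof}

\subsection{Allowing gamma functions}

The functions $\psi(c\tau+d)$ have a Stokes phenomenon of their own, and their exponentials may coincide with ours. Step 3 therefore needs a further argument, which uses the zeros of $S_b$.

\begin{prop}\label{main2}
$\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_q}$ are differentially independent over $\mathcal G$.
\end{prop}

\begin{proof}
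We have $\Gamma'=\psi\Gamma$ and $\psi(w)=\psi(1-w)-\pi\cot\pi w$. So $\mathcal G$ is differentially algebraic over the differential field generated by $\mathcal R$ and those $\psi(c\tau+d)$ for which $c>0$ or $\im c<0$. It is thus enough to rule out a dependence over $\mathcal R'=\mathcal R\gen{\psi_1,\dots,\psi_r}$, where the $\psi_h=\psi(c_h\tau+d_h)$ are finitely many functions of this kind.

For each nonreal $c_h$, include $2\pi ic_h$ among the $\omega_k$; it has positive real part. If $\delta$ is small, then $|\arg(c_h\tau)|\le\pi-\delta$ on $H_+$ for every $h$. By Stirling's formula, $\psi_h$ is then an element of $\mathcal A^+$ independent of $T$. If $c_h>0$, the same holds in $\mathcal A^-$. If $\im c_h<0$, then $|\arg(-c_h\tau)|\le\pi-\delta$ on $H_-$, so $\psi_h$ is the diagonal of
\[
\psi(1-c_h\tau-d_h)-\pi\cot\pi(c_hT+d_h)\in\mathcal A^-.
\]
The $T$-derivative of this element is
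\[
-4\pi^2c_h\sum_{m\ge1}m\,e^{-2\pi im(c_hT+d_h)},
\]
which belongs to $\mathcal A^+$ as well. Let $\chi_h$ be its diagonal.

Suppose the $f_j$ are dependent over $\mathcal R'$. After clearing denominators, a differential polynomial over $\mathcal R'$ can be viewed as one over $\mathcal R$ with the $\psi_h$ as extra arguments. Step 1 goes through, since passing to the coefficient at $\omega=0$ in $\mathcal A^+$ fixes the $\psi_h$. In Step 2 we take $\mathcal P$ of least degree over $\mathcal R'$. Again some $\mathcal L_j$ is nonzero, and (\ref{lin}) becomes
\[
\sum_j\mathcal L_j\xi_j+\sum_{\im c_h<0}\widetilde{\mathcal L}_h\chi_h=0 .
\]
The coefficients of all these linear differential operators lie in $\mathcal A^+$ and do not depend on $T$. We will show that (\ref{each}) still holds; Step 4 then gives the contradiction.

Fix $j$, $b=\pm a_j$ and a large real $\tau$, and consider
\[
v(\lambda)=\frac{S_b(\lambda)}\lambda\cdot e^{2\lambda\tau}\big(\mathcal L_jZ_b(\cdot,\lambda)\big)(\tau).
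\]
The second factor is holomorphic on $\C\setminus(-\Lambda_+)$, a connected domain which contains the negative real axis. By the bound on $Q_b$ and Cauchy's estimates in $\tau$, it is polynomially bounded on $\re\lambda\ge1$. By Fact \ref{gamma}(3), $v$ is therefore meromorphic on this domain, holomorphic and polynomially bounded on $\re\lambda\geq1$, and zero at $\lambda_{b,0}-1,\lambda_{b,0}-2,\dots$.

Extracting the coefficient of $e^{-2\lambda T}$ as in Step 3, we find for $\lambda=\lambda_{b,n}$ that
\[
2\gamma_bv(\lambda)=\sum_h4\pi^2c_h\,m_h\,e^{-2\pi im_hd_h}\cdot e^{2\lambda\tau}\widetilde{\mathcal L}_h(e^{-2\lambda\tau}),\qquad m_h=\frac\lambda{\pi ic_h},
\]
where the sum is over those $h$ for which $m_h$ is a positive integer. The last factor of each term is a polynomial in $\lambda$. If a given $h$ occurs for two values of $n$, then $\pi ic_h$ is a positive rational number, and the set of $n$ for which it occurs is periodic. Hence $v(\lambda_{b,n})$ is an exponential polynomial in $n$ for large $n$. So there are constants $\rho_0,\dots,\rho_s$, with $\rho_0\rho_s\ne0$, such that
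\begin{equation}\label{rec}
\rho_0v(\lambda)+\rho_1v(\lambda+1)+\dots+\rho_sv(\lambda+s)=0
\end{equation}
at $\lambda=\lambda_{b,n}$ for all large $n$.

By Fact \ref{unique}(2), equation (\ref{rec}) holds on all of $\re\lambda>1$. Since $\rho_0\ne0$, it continues $v$ to an entire function satisfying (\ref{rec}), and this function agrees with $v$ on $\C\setminus(-\Lambda_+)$. It vanishes at $\lambda_{b,0}-1,\lambda_{b,0}-2,\dots$. Since $\rho_s\ne0$, the recurrence now forces $v(\lambda_{b,n})=0$ for every $n\geq0$. As $S_b(\lambda_{b,n})\neq0$ and $\tau$ was any large real number, this is (\ref{each}).
\end{proof}

\begin{cor}
Let $0<\alpha<\pi/2$. Then $\Gamma_\alpha$ cannot be obtained from elements of $\mathcal G$ and the functions $\Gamma_{\alpha'}$, for $\alpha'\in(0,\pi/2)\setminus\{\alpha\}$, by finitely many of the following operations: field operations, differentiation, indefinite integration, solving a nontrivial algebraic differential equation with coefficients already obtained, and substitution into a differentially algebraic function of one variable.
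\end{cor}

\begin{proof}
Each operation gives a differentially algebraic extension. Apply Proposition \ref{main2}.
\end{proof}

The corollary covers formulas built from elementary, elliptic and modular functions, and from polylogarithms, Bessel functions, hypergeometric functions and Painlev\'e transcendents with constant parameters. It does not exclude infinite sums or definite integrals depending on $g$, of which (\ref{def}) is itself an example. We have also not treated the determinants $\det(1+K(\alpha))$, which accompany the $\Gamma_\alpha$ in \cite{BDP}.

\end{document}
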